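# A short proof of the Aiello–Guido–Isola theorem on noncommutative solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiello, Guido and Isola showed that spectral triples on a tower of self-coverings converge to a semifinite spectral triple with the dimension and volume of the base. We give a short proof. Its only perturbation argument is the resolvent identity, used at a spectral parameter whose size matches the eigenvalue being estimated. The rest is calculus for decreasing functions. The Tauberian step is proved rather than quoted.

## 1. The theorem

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. The singular values of $x\in M$ are
$$\mu_t(x)=\inf\{v>0:\ \tau(1_{(v,\infty)}(|x|))\le t\},\qquad t>0,$$
and $x$ is $\tau$-compact if $\mu_t(x)\to0$ as $t\to\infty$. We use two basic properties [FK, §2]:
$$\mu_t(yx)\le\|y\|\,\mu_t(x),\qquad\qquad \tau(|x|)=\int_0^\infty\mu_t(x)\,dt. \tag{1}$$

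The Dixmier trace $\tau_\omega(x)$ of $x\ge0$ is a generalized limit $\omega$, as $T\to\infty$, of $\frac1{\log T}\int_0^T\mu_t(x)\,dt$. We use only that $\omega$ extends the ordinary limit.

A *semifinite spectral triple* consists of a unital $*$-algebra $\mathcal L\subset M$ and a self-adjoint operator $D$ affiliated with $M$. The resolvent of $D$ must be $\tau$-compact, and each $x\in\mathcal L$ must preserve the domain of $D$ and have $[D,x]$ bounded. The (metric, or Hausdorff) *dimension* is the abscissa of convergence of
$$\zeta_D(s)=\tau\big((1+D^2)^{-s/2}\big).$$
The triple is *finitely summable* if $\zeta_D(s)<\infty$ for some $s$. Ordinary spectral triples are the case $(B(H),\mathrm{Tr})$.

Fix a Hilbert space $H_0$ and put $H_n=H_0\otimes(\mathbb C^r)^{\otimes n}$. Let $(\mathcal R,\mathrm{tr})$ be the II$_1$ factor generated by $\mathrm{UHF}(r^\infty)$. Let $\mathcal M=B(H_0)\bar\otimes\mathcal R$, with trace $\tau=\mathrm{Tr}\otimes\mathrm{tr}$. The maps $x\mapsto x\otimes1$ give inclusions $B(H_0)\subset B(H_1)\subset\dots\subset\mathcal M$.

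The following is the main theorem of [AGI], from which all four families of limit triples in that paper are obtained. It is the general theorem of the first subsection titled "The inductive limit spectral triple".

**Theorem (Aiello–Guido–Isola).** *Let $\mathcal A_0\subset\mathcal A_1\subset\cdots$ be mutually isomorphic C\*-algebras, $\mathcal A_n\subset B(H_n)$, with spectral triples $(\mathcal L_n,H_n,D_n)$. Suppose that $D_n=D_0\otimes1+C_n$, where the self-adjoint operators $C_n\in B(H_n)$ converge to $C\in B(H_0)\otimes\mathrm{UHF}(r^\infty)$. Let $d$ be the abscissa of convergence of $\zeta_{D_0}$, and suppose that*
$$\varrho=\lim_{s\downarrow d}\,(s-d)\,\zeta_{D_0}(s)$$
*exists and is finite. Put $\mathcal L_\infty=\bigcup_n\mathcal L_n$ and $D_\infty=D_0\otimes1+C$. Then:*

*(i) $(\mathcal L_\infty,\mathcal M,H_0\otimes L^2(\mathcal R),D_\infty)$ is a finitely summable semifinite spectral triple.*

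*(ii) Its dimension is $d$, and $\zeta_{D_\infty}$ has residue $\varrho$ at $d$.*

*(iii) For every $\omega$,*
$$\tau_\omega\big((1+D_\infty^2)^{-d/2}\big)=\mathrm{Tr}_\omega\big((1+D_0^2)^{-d/2}\big)=\lim_{T\to\infty}\frac1{\log T}\int_0^T\mu_t\big((1+D_0^2)^{-1/2}\big)^d\,dt .$$

Since $d$ is a real number, $\dim H_0=\infty$ and $d\ge0$. For $d>0$ the common value in (iii) will be $\varrho/d$. For $d=0$ all three expressions are trivially $+\infty$.

## 2. Previous proofs, and what is new

The proof in [AGI] has six steps:

1. an invertibility argument giving $\tau$-compactness of the resolvent;
2. a variational formula for the spectral counting function, proved by Murray–von Neumann comparison (Lemma A.1);
3. a comparison of two regularizations of the zeta function (Lemma A.2);
4. a double limit argument for the residues of invertible operators (Lemma A.3);
5. a spectral truncation reducing to the invertible case (Proposition A.4);
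6. an appeal to [CRSS, Theorem 4.11] to pass from residues to Dixmier traces.

I know of no later proof. The sequel [AGI2] builds on the result, while [FLLP] and [FM] treat solenoids with different Dirac operators.

General tools give parts of the theorem. Carey and Phillips [CP, Appendix B, Lemma 6] proved that $(1+(D+C)^2)^{-1}\le\kappa\,(1+D^2)^{-1}$, with $\kappa$ depending on $\|C\|$. This gives the dimension at once, but the factor $\kappa$ loses the volume. Stability of the residue is shown for $d=1$ in [CPS, §6]. One can also approach the volume through perturbation theory in operator ideals (see [Po]). That route first has to place the resolvents in a suitable ideal and then control their $d$-th powers.

**What is new** is the argument replacing steps 1–5. Comparing the resolvents of $D$ and $D+C$ at the point $-im$ loses a factor $1+\|C\|/m$. We take $m$ to be the eigenvalue under study, which turns this multiplicative loss into a bounded additive error. It follows that the two singular value functions in the volume formula differ by an *integrable* function. Compactness, dimension, residue and equality of volumes all come from this one estimate. We need no variational formula for unbounded operators, no truncation, no second zeta function and no theory of operator ideals.

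The inequality in Lemma 1 is not itself new. With the better constant $1$ it is Weyl's inequality, whose semifinite form is equivalent to [AGI, Lemma A.1(2)]. I have not seen the proof below elsewhere, although large imaginary spectral parameters are familiar from the Kato–Rellich theorem.

A Tauberian step is unavoidable, because (iii) is a Tauberian statement even when $C=0$ [Co, p. 306, Proposition 4]. Here it is needed only on the base. Lemma 2 is Karamata's argument [Ka], followed by a shortened form of the change of cutoff in [CPS, Proposition 2.4].

## 3. The proof

For a self-adjoint operator $D$ affiliated with $(M,\tau)$, put
$$\lambda_t(D)=\sup\{u\ge0:\ \tau(1_{[0,u)}(|D|))\le t\}\in[0,\infty].$$
For an ordinary spectral triple, this step function lists the eigenvalues of $|D|$ in increasing order.

If $f$ is continuous on $[0,\infty)$ and decreases strictly to $f(\infty)=0$, then $1_{(f(u),\infty)}(f(|D|))=1_{[0,u)}(|D|)$. So the definitions give
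$$\mu_t\big(f(|D|)\big)=f\big(\lambda_t(D)\big). \tag{2}$$

**Lemma 1.** *If $C=C^*\in M$, then $\lambda_t(D+C)\le\lambda_t(D)+2\|C\|$ for all $t>0$.*

*Proof.* Write $c=\|C\|$, $x=\lambda_t(D)$ and $y=\lambda_t(D+C)$. We may assume $x<\infty$. For $m>x$, apply (1) and (2) to the resolvent identity
$$(D+im)^{-1}=\big(1+(D+im)^{-1}C\big)\,(D+C+im)^{-1}.$$
This gives $(x^2+m^2)^{-1/2}\le(1+c/m)(y^2+m^2)^{-1/2}$. Hence
$$y^2\le(1+c/m)^2\cdot 2m^2-m^2\le(m+2c)^2 .$$
Let $m\downarrow x$. ∎

**Lemma 2.** *Let $f:(0,\infty)\to(0,1]$ be nonincreasing, and suppose that $\varepsilon\int_0^\infty f^{1+\varepsilon}\to V<\infty$ as $\varepsilon\downarrow0$. Then $\frac1{\log T}\int_0^Tf\to V$ as $T\to\infty$.*

*Proof.* The hypothesis, with $(k+1)\varepsilon$ in place of $\varepsilon$, says that
$$\varepsilon\int_0^\infty f^{1+\varepsilon}\,g(f^\varepsilon)\ \longrightarrow\ V\int_0^1g$$
for $g(x)=x^k$. So this holds for all polynomials. It also holds for $g(x)=x^{-1}1_{(1/e,1]}(x)$, which by Weierstrass's theorem lies between two polynomials on $[0,1]$ with arbitrarily close integrals. Taking $\varepsilon=1/\log T$, we get
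$$F(T):=\int_{\{f>1/T\}}f=(V+o(1))\log T .$$
Fix $0<\theta<1$. Since $f^{1/\theta}$ is integrable and nonincreasing, $Tf(T)^{1/\theta}\to0$. So for large $T$ we have $f(T)\le T^{-\theta}$, and therefore
$$F(T^\theta)\le\int_0^Tf\le F(T)+1 .$$
Divide by $\log T$, let $T\to\infty$, and then let $\theta\uparrow1$. ∎

**Proof of the Theorem.** For each $n$ we have $D_\infty=D_n\otimes1+(C-C_n)$, where $C-C_n\in\mathcal M$ is self-adjoint. So $D_\infty$ is self-adjoint and affiliated with $\mathcal M$. Each $x\in\mathcal L_n$ preserves its domain, and $[D_\infty,x]=[D_n,x]\otimes1+[C-C_n,x]$ is bounded.

Put $c=\|C\|$, $K=1+2c$, and
$$a(t)=(1+\lambda_t(D_0)^2)^{-1/2},\qquad b(t)=(1+\lambda_t(D_\infty)^2)^{-1/2}.$$
By (2), for $s>0$ the singular value functions of $(1+D_0^2)^{-s/2}$ and $(1+D_\infty^2)^{-s/2}$ are $a^s$ and $b^s$. By (1),
$$\zeta_{D_0}(s)=\int_0^\infty a^s,\qquad \zeta_{D_\infty}(s)=\int_0^\infty b^s .$$

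Since $\tau(e\otimes1)=\mathrm{Tr}(e)$ for every projection $e$, we have $\lambda_t(D_0\otimes1)=\lambda_t(D_0)<\infty$. Apply Lemma 1 in both directions. As $u\mapsto\sqrt{1+u^2}$ is 1-Lipschitz, we obtain
$$|1/a-1/b|\le2c. \tag{3}$$

Because $a,b\le1$, this gives $a/K\le b\le Ka$. Thus $b(t)\to0$, so $D_\infty$ has $\tau$-compact resolvent. Also, the two zeta functions converge for the same $s>0$, and both diverge for $s\le0$. This proves (i) and the equality of dimensions.

By (3) and the mean value theorem for $u\mapsto u^{-s}$, we have $|a^s-b^s|\le2cs\,(Ka)^{s+1}$. Hence
$$\int_0^\infty|a^s-b^s|\ \le\ 2c\,(d+1)K^{d+2}\,\zeta_{D_0}(d+1)<\infty\qquad(d\le s\le d+1). \tag{4}$$
So $\zeta_{D_\infty}(s)-\zeta_{D_0}(s)$ stays bounded as $s\downarrow d$, which completes (ii).

Finally let $d>0$. Lemma 2 with $f=a^d$ gives $\frac1{\log T}\int_0^Ta^d\to\varrho/d$. By (4) at $s=d$, the same limit holds with $b$ in place of $a$. This is (iii). ∎

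**Remarks.** The same proof gives somewhat more.

1. It does not use that the $\mathcal A_n$ are isomorphic, and $C$ can be any self-adjoint element of $\mathcal M$. The inclusions $\mathcal L_n\subset\mathcal L_{n+1}$ serve only to make $\mathcal L_\infty$ an algebra.
2. Estimate (4) does not use the residue hypothesis. Without it the dimensions still agree, and so do the Dixmier traces for each $\omega$, whenever that of the base is defined.
3. For complex $s$ with $\operatorname{Re}s>d-1$, (3) gives $|a^s-b^s|\le2c|s|(Ka)^{\operatorname{Re}s+1}$. So $\zeta_{D_\infty}-\zeta_{D_0}$ extends holomorphically to this half-plane.

## 4. The examples

The Theorem is now proved. For completeness we show how the towers constructed in [AGI] enter it, and why their limits are not compact quantum metric spaces. The constructions and test elements in this section are theirs. In each case we write $D_{n+1}=D_n\otimes1+E_n$ with $\sum\|E_n\|<\infty$, so that $C_n$ converges in norm.

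**Tori and rational rotation algebras.** Let $B\in M_p(\mathbb Z)$ be purely expanding, so that all its eigenvalues have modulus greater than $1$. Put $r=|\det B|$, $A=(B^T)^{-1}$ and $G_n=A^n\mathbb Z^p$. Let $S$ be a set of representatives of $G_1/G_0$. The spectral radius formula gives $\sum\|A^n\|<\infty$.

Let $\mathbb Z^p$ act on functions $f:\mathbb R^p\to M_q(\mathbb C)$ by $(k\cdot f)(x)=w_kf(x-k)w_k^*$, where $w$ is a projective unitary representation. Let $\mathcal A_n$ consist of the continuous functions fixed by $B^n\mathbb Z^p$. Tori are the case $q=1$. Rational rotation algebras arise for $p=2$ from the clock and shift matrices.

Take $H_n=\mathbb C^N\otimes L^2(\mathcal A_n)$, for the normalized trace, and $D_n=-i\sum_j\epsilon_j\partial_j$ with Clifford matrices $\epsilon_j$. For $g\in G_{n+1}$, let $u_g$ be multiplication by $e^{2\pi ig\cdot x}$, and put $\gamma(g)=2\pi\sum_j g_j\epsilon_j$. Decomposition under the deck group $B^n\mathbb Z^p/B^{n+1}\mathbb Z^p$ and the Leibniz rule give
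$$H_{n+1}=\bigoplus_{s\in S}u_{A^ns}H_n,\qquad u_g^*D_{n+1}u_g=D_{n+1}+\gamma(g). \tag{5}$$
Thus $H_{n+1}=H_n\otimes\mathbb C^r$, and $E_n=\mathrm{diag}_{s\in S}\,\gamma(A^ns)$ has norm $O(\|A^n\|)$. The $u_g$ commute with $\mathcal A_n$, so the inclusion is $x\mapsto x\otimes1$.

The eigenvalues of $|D_0|$ are $2\pi|k|$, with $k$ running through finitely many translates of $\mathbb Z^p$. Comparison with an integral gives $d=p$ and a finite residue.

**UHF algebras.** Let $\mathcal A_n=\bigotimes_{k\ge-n}M_q(\mathbb C)$ and $H_n=L^2(\mathcal A_n)$, so that $r=q^2$. Let $Q_k$ act as the identity on the factors below $k$, project onto traceless matrices in factor $k$, and project onto scalars in the factors above $k$. For $\sigma>1$ take $D_n=\sum_{k\ge-n}q^{k\sigma}Q_k$. Then $E_n=q^{-(n+1)\sigma}Q_{-n-1}$.

The eigenvalue $q^{k\sigma}$ of $D_0$ has multiplicity $(q^2-1)q^{2k}$. Comparison with a geometric series gives $d=2/\sigma$ and a finite residue.

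**Crossed products.** Let $\rho$ be an action of $\bigcup G_n$ on a C\*-algebra $\mathcal Z$ with a finitely summable spectral triple $(\mathcal L,H,D)$. Assume that $\sup_{g\in G_n}\|[D,\rho_g(z)]\|<\infty$ for all $n$ and all $z\in\mathcal L$. The triple on $\mathcal A_n=\mathcal Z\rtimes G_n$ acts on $H_n=\ell^2(G_n;H\otimes\mathbb C^N)$ by
$$(z\xi)(h)=\rho_{-h}(z)\xi(h),\qquad (U_g\xi)(h)=\xi(h-g),\qquad (D_n\xi)(h)=(D\otimes\epsilon_0+\gamma(h))\xi(h),$$
where now $\gamma(h)=\sum_{j=1}^ph_j\epsilon_j$. Formula (5) holds with $u_g=U_g$, so again $\|E_n\|=O(\|A^n\|)$. By Remarks 1 and 2, $D_\infty$ has bounded commutators with every $\mathcal L_n$, and has the dimension and volume of the base.

One point needs care when applying the Theorem here, whichever proof of it is used. The connecting map sends $z$ to $\mathrm{diag}_s\,\rho_{-A^ns}(z)$, which need not be $z\otimes1$. So the hypothesis that the algebras are nested in $\mathcal M$ is not automatic, and I do not claim it for every $\rho$. It holds if $\rho_g=\mathrm{Ad}\,W_g$ for a unitary representation $W$ commuting with $D$. In that case $u_g=W_{-g}U_g$ also satisfies (5) and commutes with $\mathcal A_n$.

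**The limits have infinite diameter.** Connes' distance between states is
$$\sup\{|\varphi(x)-\psi(x)|:\ \|[D_\infty,x]\|\le1\}.$$
Choose unitaries $v_n\in\mathcal L_n$ as follows.

- For tori and rotation algebras take $v_n=u_{A^ne_1}$, and for crossed products take $v_n=U_{A^ne_1}$. By (5), $\|[D_j,v_n]\|=\|\gamma(A^ne_1)\|$ for $j\ge n$.
- For UHF algebras take $v_n=\mathrm{diag}(-1,1,\dots,1)$ in factor $-n$. It commutes with $Q_k$ for $k>-n$, so $\|[D_j,v_n]\|\le2q^{-n\sigma}$ for $j\ge n$.

Letting $j\to\infty$ gives the same bounds for $D_\infty$, so $\|[D_\infty,v_n]\|\to0$. Both $1$ and $-1$ lie in the spectrum of $v_n$, so there are states taking these values on $v_n$. Their distance is at least $2/\|[D_\infty,v_n]\|$, which tends to infinity. The state space is weak\* compact and connected, so any distance inducing its topology is bounded. Hence Connes' distance does not induce the weak\* topology.
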